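\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Free boundary minimal surfaces of index four]{Free boundary minimal surfaces of index four and a sharp index bound in the presence of a mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical catenoid is conjectured to be the only free boundary minimal surface of Morse index four in the unit ball of $\R^3$. We prove this for embedded surfaces, with one possible exception: a pair of pants admitting no ambient reflection that preserves each boundary curve. The main step is the bound $\ind\geq b+2$, attained by the critical catenoid, for surfaces of genus zero with $b\geq 2$ boundary components that admit such a reflection. We show that turning the boundary curves independently about the axis of the mirror is destabilizing, and that these deformations together with a suitable translation span a negative space for the second variation.
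\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces produced by min-max methods, or arising as blow-up limits, usually come with a bound on their Morse index and little else. Such a bound becomes useful once the surfaces of low index are classified. For instance, the geometric convergence theorems of Ambrozio, Buzano, Carlotto and Sharp \cite{ABCS} depend on their classification of free boundary minimal surfaces of index at most one in a half-space. In the three-sphere, Urbano \cite{Urb} characterized the Clifford torus by its index, and Marques and Neves used this in their proof of the Willmore conjecture.

In the unit ball $B^3\subset\R^3$ the corresponding problem is unsolved. The equatorial disc has index one, and every other orientable free boundary minimal surface has index at least four \cite{FS,Dev,Tra}. The critical catenoid has index exactly four, by work of Devyver \cite{Dev}, Smith and Zhou \cite{SZ} and Tran \cite{Tra}. It is conjectured to be the only surface with this index. Devyver \cite{Dev2} explains why Urbano's argument does not carry over. A proof was announced in \cite{Ann}, but the problem is still listed as open in \cite{Tra2}.

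Let us summarize what is known. From now on \textsl{surface} means a compact, connected, properly embedded free boundary minimal surface in $B^3$, and $b$ denotes the number of its boundary components. A surface of index four has genus zero, and it is the critical catenoid if $b=2$ \cite{Tra,Dev}. Parise and Zhu \cite{PZ} have since removed the index assumption for annuli. The estimate of Ambrozio, Carlotto and Sharp \cite{ACS} leaves the range $3\leq b\leq 13$. Within that range there are results assuming several mirrors or a rotational symmetry of order at least three, due to Carlotto, Schulz and Wiygul \cite{CSW}, Karpukhin and Schulz \cite{KS} and Tran \cite{Tra2}.

We call a surface \textsl{mirror symmetric} if the reflection in some plane maps the surface, and each of its boundary components, to itself.

\begin{thm}\label{thm:four}
A surface of Morse index four is either congruent to the critical catenoid, or is a pair of pants that is not mirror symmetric. In particular, the critical catenoid is the only mirror symmetric surface of index four.
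\end{thm}

The values $b\geq4$ are excluded by a Riemann--Roch count. The difficult case is $b=3$, and it is covered by our main estimate.

\begin{thm}\label{thm:main}
A mirror symmetric surface $\Sigma$ of genus zero with $b\geq 2$ boundary components satisfies
\[
\ind(\Sigma)\geq b+2 .
\]
Equality holds for the critical catenoid.
\end{thm}

\begin{rmk}
Theorem \ref{thm:four} falls short of the conjecture for embedded surfaces by one statement, which does not involve the index. Every pair of pants has an anticonformal involution preserving each boundary curve. What is missing is that, for a free boundary minimal pair of pants, this involution is induced by an ambient reflection. We do not prove this. We also do not treat immersed surfaces.
\end{rmk}

The proof of Theorem \ref{thm:main} starts by turning each boundary curve about the axis of the mirror, each with its own speed. Using the classical Moutard transformation, we write the second variation of the resulting Jacobi field as \textsl{minus} a weighted Dirichlet integral. This gives $b-1$ negative directions. Translations are also negative directions, by a formula of Fraser and Schoen \cite{FS}. The heart of the matter is to show that one of them is independent of the previous ones, in the sense that the whole span is negative. By duality this amounts to exhibiting a closed one-form with prescribed periods and small weighted energy. We build it from a potential for the torque. Stream coordinates about a flux axis play a role in \cite{PZ}, for a different purpose.

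Section \ref{sec:prelim} fixes the notation and introduces the torque potential, which is estimated pointwise in Section \ref{sec:pointwise}. Section \ref{sec:second} contains the analysis of the second variation. The two theorems are proved in Section \ref{sec:appl}, and an elementary inequality is verified in the appendix.

\section{Preliminary results on surfaces of genus zero}\label{sec:prelim}

\subsection{The index form}
Let $\Sigma$ be a surface of genus zero with boundary components $\Gamma_1,\dots,\Gamma_b$, where $b\geq2$. It is real analytic up to the boundary. We write $x$ for the position vector, $N$ for a unit normal, $K$ for the Gauss curvature and $J=N\times\cdot$ for the rotation of the tangent plane. The tensor $B=dN$ is symmetric and trace-free, so $B^2=|K|\,\mathrm{Id}$ and $BJ=-JB$. Set
\[
r=|x|,\qquad \varphi=\tfrac12(1-r^2),\qquad \zeta=\ip xN,\qquad \xi=x-\zeta N,\qquad \eps_i=\D x_i .
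\]
Then $\D\varphi=-\xi$, $\dv\xi=2$, $\D N_i=B\eps_i$ and $\D\zeta=B\xi$. The functions $N_i$, $\zeta$ and $R_i=(x\times N)_i$ are annihilated by the Jacobi operator $L=\Delta+2|K|$.

It is known that $\Sigma$ is star-shaped. That is, $N$ can be chosen so that $\zeta>0$ in the interior, and radial projection maps $\Sigma$ homeomorphically onto the complement in $S^2$ of $b$ disjoint open discs. This follows from the two-piece property of Lima and Menezes \cite{LM}; see \cite[Proposition 8.1]{FS} and \cite{MZ}. In particular $r>0$. Since $\zeta=0$ on $\partial\Sigma$, it is the first Dirichlet eigenfunction of $L$, with eigenvalue zero.

Along $\partial\Sigma$ the outer conormal is $\nu=x$. We put $\tau=J\nu$ and denote by a prime the derivative in the direction $\tau$. The boundary is a line of curvature, so for some function $k$
\begin{equation}\label{eq:bdry}
N'=k\tau,\qquad \tau'=-x-kN,\qquad \partial_\nu N=-kx,\qquad \partial_\nu\zeta=-k,\qquad x\times N=-\tau .
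\end{equation}
Hopf's lemma gives $k>0$. Hence the $b$ discs are strictly convex, with outer conormal $N$.

The Morse index of $\Sigma$ is the index of the form
\[
Q(u,v)=\int_\Sigma\big(\ip{\D u}{\D v}-2|K|uv\big)-\int_{\partial\Sigma}uv=-\int_\Sigma vLu+\int_{\partial\Sigma}v(\partial_\nu u-u).
\]
We abbreviate $Q(u)=Q(u,u)$. The $R_i$ lie in the kernel of $Q$, whereas $\zeta$ does not. Moreover
\begin{equation}\label{eq:known}
Q(N_i)=-2\int_\Sigma N_i^2,\qquad Q(x_i)=-2\int_\Sigma|K|x_i^2,\qquad Q(\zeta,u)=-\int_{\partial\Sigma}ku .
\end{equation}
For the first identity see \cite[Section 3]{FS} or \cite{Tra}. As $\int_{\partial\Sigma}x=0$, it follows from \eqref{eq:bdry} that $Q(\zeta,N_i)=0$.

We shall use the following standard fact. If $Q\leq0$ on a space $W$ and $W\cap\ker Q=\{0\}$, then $W$ projects injectively into the negative eigenspace, so the index is at least $\dim W$.

\subsection{The upper half and the torque potential}
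Until the end of Section \ref{sec:second} we assume that $\Sigma$ is mirror symmetric with respect to $\{x_3=0\}$. Then $H=\Sigma\cap\{x_3\geq0\}$ is a disc. Its boundary consists of the $b$ \textsl{arcs} $\gamma_j=\Gamma_j\cap H$, alternating with $b$ \textsl{seams} in the mirror, which they meet at right angles. The index of $\Sigma$ is the sum of the indices of $Q$ on even and on odd functions. The odd index is at least one, because $Q(x_3)<0$. We write
\[
n=N_3,\qquad m=1-n^2=N_1^2+N_2^2=|\eps_3|^2 .
\]

\begin{lem}\label{lem:n}
The function $n$ is positive on $\Sigma\cap\{x_3>0\}$ and has non-zero gradient along the closed seams.
\end{lem}

\begin{proof}
Let $p\in\gamma_j$ have $x_3>0$, and let $\bar p\in\Gamma_j$ be its mirror image. By strict convexity $0>\ip{N(p)}{\bar p}=-2x_3n$. Thus $n\geq0$ on $\partial H$. The function $\min\{n,0\}$ on $H$, extended by zero to $\Sigma$, lies in $H^1_0(\Sigma)$ and has $Q=0$. It is therefore a multiple of $\zeta$, hence zero. The maximum principle and Hopf's lemma give the claim away from the corners. At the corners $n'=k\tau_3=\pm k$.
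\end{proof}

Since $B$ is trace-free, the one-form $\zeta\,dx_3+n\,d\varphi$ is closed. It is odd, and it vanishes along $\partial\Sigma$ and along the seams. So there is a smooth odd function $\eta$ on $\Sigma$ with
\begin{equation}\label{eq:eta}
\D\eta=\zeta\eps_3-n\xi,\qquad \Delta\eta=-2n,\qquad \eta=0\ \text{ on }\partial H .
\end{equation}
We define
\[
\rho=\frac\eta n,\qquad \sigma=\frac{\zeta x_3}{n},\qquad v=r^2+2\rho-\sigma,\qquad V=nv .
\]
Both $n$ and $\zeta$ vanish simply, along transversal curves. Hence $\rho$, $\rho/\zeta$, $\sigma$ and $v$ are smooth even functions on $\Sigma$, and $\sigma\geq0$.

\begin{lem}\label{lem:V}
One has $\zeta\D R_3-R_3\D\zeta=J\D V$, and $v>0$ on $\Sigma$.
\end{lem}

\begin{proof}
As $V=r^2n-\zeta x_3+2\eta$, equation \eqref{eq:eta} gives $\D V=B(r^2\eps_3-x_3\xi)+\zeta\eps_3$. On the other hand $\D R_3=B(e_3\times x)^\top+J\eps_3$, and
\[
\zeta\, e_3\times x-R_3\,x=-J(r^2\eps_3-x_3\xi).
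\]
This proves the identity. It implies $\dv(\zeta^{-2}\D V)=0$ in the interior. Since $V=n$ on $\partial H$, the positivity of $v$ follows from the maximum principle and Hopf's lemma.
\end{proof}

\section{Pointwise analysis}\label{sec:pointwise}

The purpose of this section is to prove the following bounds.

\begin{prop}\label{prop:pointwise}
If $b\geq3$ and the odd index of $\Sigma$ equals one, then
\[
\sigma\leq\rho\qquad\text{and}\qquad \tfrac1{14}\varphi\leq\rho\leq\varphi .
\]
\end{prop}

We need a curvature estimate for stable surfaces with an explicit constant. Its proof follows the method of the Ahlfors--Schwarz lemma.

\begin{lem}\label{lem:curv}
One has $|K|\varphi^2\leq6$ on $\Sigma$.
\end{lem}

\begin{proof}
Let $t=|\xi|^2/\zeta^2$. At interior points with $K\ne0$ we compute in the metric $\hat g=N^*g_{S^2}$, which is $|K|$ times the induced one. There $l=\log\zeta$ satisfies
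\[
|dl|^2=t,\qquad \hat\D^2l=T-\hat g-dl\otimes dl ,
\]
where $T$ is trace-free. Let $\pm a$ be the eigenvalues of $T$, and define $a_1\in[-|a|,|a|]$ by $T(\hat\D l,\hat\D l)=ta_1$. Bochner's formula and $dt=2\hat\D^2l(\hat\D l,\cdot)$ give
\[
\tfrac12\hat\Delta t=2a^2-4ta_1+(1+t)(2+3t),\qquad \tfrac14|dt|^2=t\big(a^2-2a_1(1+t)+(1+t)^2\big).
\]
Therefore
\[
\tfrac12\hat\Delta\log(1+2t)=2\,\frac{2a^2+4ta_1+(1+t)(2+3t+2t^2)}{(1+2t)^2}\geq2\,\frac{2+5t+3t^2+2t^3}{(1+2t)^2}\geq2+\frac{1+2t}6 .
\]
The last step is equivalent to $8(t-1)^2(2t+1)+6t+3\geq0$.

We also have $\Delta\log|K|=-4|K|$ and $\Delta\log\varphi=-(1-\zeta^2)/\varphi^2$. Thus $F=\varphi^2|K|(1+2t)$ satisfies
\[
\tfrac12\varphi^2\Delta\log F\geq\tfrac16F-1 .
\]
The function $F$ extends continuously to $\partial\Sigma$ with value $2$, because $\varphi/\zeta\to1/k$. Hence $F\leq6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
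\textbf{Step 1: $\sigma\leq\rho$.} The function $w=\eta-\zeta x_3$ vanishes on $\partial H$, and we must show that $w\geq0$ on $H$. For $R=x\times N=-J\xi$ one has $R\times dR=\ip R{dN}x-\ip R{dx}N$. The third component reads
\begin{equation}\label{eq:wronsk}
R_1\D R_2-R_2\D R_1=J(n\xi+x_3B\xi)=-J\D w .
\end{equation}
Suppose that $w<0$ somewhere. Then $R_1$ and $R_2$ are linearly independent. Each $R^\theta=\cos\theta\,R_1+\sin\theta\,R_2$ is odd and lies in $\ker Q$, so it is a second eigenfunction of the odd problem. By Courant's theorem it has exactly two nodal domains in $H$. As $H$ is a disc, $R^\theta$ has no singular zero in the interior. It has no closed nodal curve either, since the first Dirichlet eigenvalue of $\Sigma$ is zero. So its interior nodal set is a single embedded line, which we orient so that $\{R^\theta>0\}$ lies on the left.

By \eqref{eq:wronsk} and the absence of singular zeros, every interior critical point of $w$ is a common zero of $R_1$ and $R_2$, at which their differentials are independent. There is at most one such point. Indeed, if $p\neq p'$ were two of them, the set of $\theta$ for which $p$ precedes $p'$ on the nodal line would be open, and so would its complement. This is impossible, as $\theta\mapsto\theta+\pi$ exchanges the two sets.

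Hence $w<0$ in the interior of $H$, with a single critical point, and the other interior level sets are Jordan curves around it. By \eqref{eq:wronsk}, $\Theta=\arg(R_1+iR_2)$ is strictly decreasing along each of these curves, oriented like $\partial H$, and its total change is $-2\pi$.

Now let $p_j$ be a highest point of $\gamma_j$. There $\tau$ is a positive multiple of $e_3\times x$, so $\Theta(p_j)$ equals the longitude of $p_j$ minus $\pi/2$. These $b\geq3$ values are distinct and occur in positive cyclic order along $\partial H$. A level curve $\{w=-\delta\}$ with $\delta$ small passes close to the points $p_j$ in the same order. This is a contradiction.

\smallskip
\textbf{Step 2: $\rho\leq\varphi$.} The function $h=\varphi n-\eta$ vanishes on $\partial H$ and satisfies $\D h=(\varphi B-\zeta)\eps_3$ and
\[
\varphi\Delta h+2\ip\xi{\D h}=-2|K|\varphi^2n-2\zeta\ip\xi{\eps_3}=-2n(|K|\varphi^2-\zeta^2)-2\zeta x_3 .
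\]
Suppose that $h$ attains a negative minimum on $H$. The last expression forces $|K|\varphi^2<\zeta^2$ at that point, so $\varphi B-\zeta$ is invertible nearby. Thus $|\eps_3|\leq C|\D h|$, and the middle expression gives $\Delta h\leq C|\D h|$ locally. By the strong maximum principle $h$ is locally constant. Then $\eps_3$ vanishes on an open set, which is absurd.

\smallskip
\textbf{Step 3: $\rho\geq\delta\varphi$ with $\delta=1/14$.} The function $h=\eta-\delta\varphi n$ vanishes on $\partial H$, and
\[
\D h=\zeta\eps_3-(1-\delta)n\xi-\delta\varphi B\eps_3,\qquad \tfrac12\Delta h=-(1-\delta)n+\delta|K|\varphi n+\delta\ip{B\eps_3}\xi .
\]
At a negative minimum we have $\zeta x_3\leq\eta<\delta\varphi n$ by Step 1. Pairing $\D h=0$ with $\xi$ gives
\[
\delta\varphi\ip{B\eps_3}\xi\leq\zeta x_3-(1-\delta)nr^2<\delta\varphi n-(1-\delta)nr^2 .
\]
By Lemma \ref{lem:curv} and $\varphi+r^2\geq\frac12$ we get
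\[
\frac{\varphi\Delta h}{2n}<6\delta-(1-2\delta)(\varphi+r^2)\leq0,
\]
which is impossible at a minimum.
\end{proof}

\section{Second variation analysis}\label{sec:second}

\subsection{Turning the boundary curves}
For even functions we write $Q_H=\frac12Q$. Let $c\in\R^b$. Since $kR_3=-n'$ has integral zero on each $\Gamma_j$, the Fredholm alternative provides a smooth even function $u_c$, depending linearly on $c$, with
\[
Lu_c=0,\qquad u_c=c_jR_3\ \text{ on }\Gamma_j .
\]
By \eqref{eq:known}, $Q(\zeta,u_c)=0$. We introduce the smooth objects
\[
\beta=\frac\rho\zeta B,\qquad Y=\mathrm{Id}+\beta,\qquad E_i=\zeta\eps_i-N_i\xi ,
\]
and write $\beta^2=|\beta|^2\,\mathrm{Id}$. For $i=1,2$ we set
\[
I_i=\int_H\frac{|YE_i|^2}{v^2}.
\]

\begin{prop}\label{prop:rot}
If $c$ is not a constant vector, then $Q_H(u_c)<0$, and
\[
Q_H(u_c,N_i)^2\leq I_i\,|Q_H(u_c)|\qquad(i=1,2).
\]
\end{prop}

\begin{proof}
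Let $u=u_c$. The field $\zeta\D u-u\D\zeta$ is divergence-free, tangent to the seams, and has no flux through any $\Gamma_j$. So it equals $J\D U$ for a smooth function $U$ that is constant on each seam. Write $u-c_jR_3=\zeta g_j$ near $\Gamma_j$, with $g_j$ smooth. By Lemma \ref{lem:V},
\begin{equation}\label{eq:U}
J\D(U-c_jV)=\zeta^2\D g_j .
\end{equation}
Thus $U-c_jV$ is constant on $\Gamma_j$. As $V$ vanishes on the seams, we can normalize $U$ to vanish on all of them, and then $U=c_jV$ on $\Gamma_j$. The quotient $f=U/V$ is smooth. By \eqref{eq:U}, $f-c_j$ is $\zeta^3$ times a smooth function near $\Gamma_j$.

Both $U$ and $V$ solve $\dv(\zeta^{-2}\D\,\cdot)=0$, so $\dv(V^2\zeta^{-2}\D f)=0$. On $\gamma_j$, equation \eqref{eq:U} gives $V^2\zeta^{-2}\partial_\nu f=Vg_j'$. There we also have $V'=-kR_3$ and $\partial_\nu u-u=-kg_j$. Therefore
\begin{equation}\label{eq:dual}
\int_H\frac{V^2}{\zeta^2}|\D f|^2=\sum_jc_j\int_{\gamma_j}Vg_j'=\sum_jc_j\int_{\gamma_j}kR_3\,g_j=-Q_H(u).
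\end{equation}
This proves the first claim.

The form $\theta_i=n\,dx_i-N_i\,dx_3$ is closed and vanishes along the seams. The same is true of
\[
\alpha_i=\theta_i+d\Big(\frac{\eta N_i}\zeta\Big),
\]
and the two forms have the same integral over each arc. Using \eqref{eq:bdry} and Stokes' theorem,
\[
Q_H(u,N_i)=\sum_jc_j\int_{\gamma_j}(x_i\,dn+N_i\,dx_3)=-\sum_jc_j\int_{\gamma_j}\alpha_i=-\int_Hdf\wedge\alpha_i .
\]
We identify forms with vector fields. From \eqref{eq:eta} and $\zeta^2\D(N_i/\zeta)=BE_i$ we obtain
\begin{equation}\label{eq:alpha}
\zeta\alpha_i=n\,YE_i .
\end{equation}
So $\int_H\zeta^2V^{-2}|\alpha_i|^2=I_i$, and the second claim follows from \eqref{eq:dual} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The key estimate}

\begin{prop}\label{prop:key}
If the conclusions of Proposition \ref{prop:pointwise} hold, then
\[
I_1+I_2<2\int_H(N_1^2+N_2^2).
\]
\end{prop}

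\begin{proof}
We rewrite both sides by the divergence theorem and then compare the integrands. Sums over $i$ run over $1,2$. Set
\[
\mu=r^2+\rho,\qquad \mu_0=r^2+\varphi=\tfrac12(1+r^2),\qquad X^2=\sum_i|YE_i|^2,\qquad E=\sum_iN_iE_i=-\zeta n\eps_3-m\xi .
\]
Note that $\mu=\mu_0=1$ on the arcs. Using $\ip\xi{\eps_3}=x_3-\zeta n$, one finds
\begin{equation}\label{eq:E}
\begin{gathered}
\ip{E_i}{\eps_3}=-x_3N_i,\qquad \ip E\xi=\zeta^2-\sigma n^2-mr^2,\qquad |E|^2=mD,\\
D:=mr^2+2\sigma n^2-\zeta^2=x_3^2+m|\xi|^2-\ip\xi{\eps_3}^2\geq x_3^2 .
\end{gathered}
\end{equation}

\smallskip
\textbf{Step 1: the left-hand side.} Let $S_i=\zeta^2\alpha_i=n\zeta E_i+\eta BE_i$. Since $\dv E_i=-2N_i$ and $\dv(BE_i)=0$, we have $\dv S_i=2\zeta\ip{B\eps_3}{E_i}-2n\zeta N_i$. Hence
\begin{equation}\label{eq:a}
\dv\frac{S_i}{n^2}=-\frac{2\zeta N_i}n+\frac{2|K|\rho x_3N_i}{n^2},\qquad \sum_i\frac{\eta N_i}\zeta\dv\frac{S_i}{n^2}=-2m(\rho-\sigma|\beta|^2).
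\end{equation}
Equation \eqref{eq:eta} gives $\D\mu=\xi+\frac\zeta n(\mathrm{Id}-\beta)\eps_3$. Combining this with \eqref{eq:E} and with $\sum_iE_i\otimes\theta_i=\zeta n\,\mathrm{Id}+\xi\otimes\eps_3$, we get
\begin{equation}\label{eq:b}
\ip{YE}{\D\mu}=\ip{YE}\xi-\sigma m(1-|\beta|^2),\qquad \sum_i\frac{\ip{S_i}{\theta_i}}{n^2}=2\sigma+|\xi|^2-\ip\xi{\D\mu}.
\end{equation}
Consider the vector field
\[
Z=\frac{\rho\,YE}{\mu^2}+\Big(\frac1\mu-\frac1{\mu_0}\Big)\xi,\qquad\text{where}\quad \rho\,YE=\sum_i\frac{\eta N_i}\zeta\,\frac{S_i}{n^2}.
\]
It is smooth, vanishes on the arcs, and is tangent to the seams by symmetry. We expand $\dv Z$ using $\D(\eta N_i/\zeta)=\alpha_i-\theta_i$ together with \eqref{eq:alpha}, \eqref{eq:a} and \eqref{eq:b}. The outcome is $X^2/v^2=\dv Z+\mathcal F$, where
\begin{align*}
\mathcal F={}&-2\Big(\frac1\mu-\frac1{\mu_0}\Big)+|\xi|^2\Big(\frac1{\mu^2}-\frac1{\mu_0^2}\Big)+\frac{2\sigma}{\mu^2}-\Big(\frac1{\mu^2}-\frac1{v^2}\Big)X^2\\
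&+\frac2{\mu^3}\Big(m\rho(\mu-\sigma)-mr^2\sigma|\beta|^2+\rho\ip{YE}\xi\Big).
\end{align*}
Thus $I_1+I_2=\int_H\mathcal F$.

\smallskip
\textbf{Step 2: the right-hand side.} We have $\int_Hm=\int_H|\D x_3|^2=\sum_j\int_{\gamma_j}x_3^2$. Let $G=\mu_0^{-1}-1-2\log\mu_0$, which vanishes on the arcs. Since $x_3^2=\sigma n^2+x_3\ip\xi{\eps_3}$,
\[
\dv\Big(\frac{x_3^2}{\mu_0}\,\xi+Gx_3\eps_3\Big)=\frac{\sigma(1+\sigma)n^2}{\mu_0^2}+Gm=:\tfrac12\mathcal G .
\]
Hence $2\int_Hm=\int_H\mathcal G$. It remains to show that $\mathcal F\leq\mathcal G$, with strict inequality somewhere.

\smallskip
\textbf{Step 3: elimination of the curvature.} Introduce
\[
\lambda=\frac\mu{\mu_0},\qquad s=\frac{r^2}\mu,\qquad y=\frac\sigma\mu,\qquad q=\frac{\rho-\sigma}\mu,\qquad z=\frac{\zeta^2}\mu,\qquad \kappa=\frac{2+q}{(1+q)^2}.
\]
Then $s+y+q=1$, and Proposition \ref{prop:pointwise} gives $q\geq0$ and $\frac1{14}\leq\lambda\leq1$. Because $\sigma n^2\leq\zeta x_3$, we have $x_3^2\geq\frac65\sigma n^2-\frac9{25}\zeta^2$. So \eqref{eq:E} and $\zeta\leq r$ yield
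\begin{equation}\label{eq:z}
0\leq z\leq\min\Big\{s,\ \tfrac{25}{16}sm+\tfrac54y(1-m)\Big\}.
\end{equation}

As $v=\mu(1+q)$, we have $\mu^{-2}-v^{-2}=\kappa(\rho-\sigma)/\mu^3$. Also $\rho(\mu-\sigma)=\sigma r^2+(\rho-\sigma)\mu$. Thus the last two terms of $\mathcal F$ add up to $\mu^{-3}\big(\sigma A_1+(\rho-\sigma)A_2\big)$, where
\begin{align*}
A_1&=2mr^2(1-|\beta|^2)+2\ip{YE}\xi\leq2\zeta^2-2\sigma n^2+\frac{|\xi|^2D}{2r^2},\\
A_2&=2m\mu+2\ip{YE}\xi-\kappa X^2\leq m\Big(2\mu+\frac{r^2}\kappa\Big).
\end{align*}
For $A_1$ we used \eqref{eq:E} and maximized over $|\beta|$. For $A_2$ we used $|YE|^2\leq mX^2$. Next, $|\xi|^2\leq r^2$, and $D\leq r^2$ because $r^2-D=|\zeta\eps_3-n\xi|^2$. So $|\xi|^2D/r^2\leq\min\{D,|\xi|^2\}$, and we arrive at
\begin{align*}
\mu\mathcal F\leq{}&-2(1-\lambda)+(s-z)(1-\lambda^2)+2y+mq\Big(2+\frac s\kappa\Big)\\
&+y\Big(\tfrac32z+\tfrac12sm-yn^2+n^2\min\{0,\tfrac s2-y\}\Big).
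\end{align*}

On the other side, $\mu\mathcal G=2y\lambda^2n^2+2y^2\lambda^2\mu n^2+2\mu Gm$. Put $p=s\lambda$, so that $\mu=\lambda/(2-p)\geq\lambda/2$ and $G=1-p+2\log(2-p)$. The inequality $\log(2-p)\geq2(1-p)/(3-p)$, which is strict for $p<1$, gives
\[
\mu G\geq\lambda(1-p)\big(1+p+\vartheta(p)\big),\qquad \vartheta(p):=\frac{1-2p+4p^2-p^3}{(2-p)(3-p)}.
\]
Collecting terms, we obtain
\begin{equation}\label{eq:final}
\mu(\mathcal F-\mathcal G)\leq(1-m)\Big(P_1+y\min\{0,\tfrac s2-y\}\Big)+mP_0+Cz ,
\end{equation}
with
\begin{equation}\label{eq:P}
\begin{aligned}
P_1&=-2(1-\lambda)+(s+2y)(1-\lambda^2)-y^2(1+\lambda^3),\\
P_0&=2s^2\lambda^3-s(1+\lambda^2)+s\Big(\frac y2+\frac q\kappa\Big)-2\lambda(1-p)\vartheta(p),\\
C&=\tfrac32y-(1-\lambda^2).
\end{aligned}
\end{equation}
Inequality \eqref{eq:final} is strict where $m>0$ and $r<1$. Its right-hand side is non-positive by Lemma \ref{lem:elementary}.
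\end{proof}

\section{Geometric applications}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $b=2$ is the known bound recalled in the introduction, so let $b\geq3$. By Proposition \ref{prop:rot}, $Q$ is negative definite on the $(b-1)$-dimensional space $\mathcal U=\{u_c:\sum_jc_j=0\}$. The function $\zeta$ is $Q$-orthogonal to $\mathcal U$, to $N_1$ and $N_2$, and to itself, but it is not in $\ker Q$. Hence the even index is at least $b$. If the odd index is at least two, we are done.

Otherwise the odd index is one, and Propositions \ref{prop:pointwise} and \ref{prop:key} apply. For some $i\in\{1,2\}$ we then have $I_i<2\int_HN_i^2=|Q_H(N_i)|$. By Proposition \ref{prop:rot},
\[
Q_H(u,N_i)^2<Q_H(u)\,Q_H(N_i)\qquad\text{for all }u\in\mathcal U\setminus\{0\}.
\]
So $Q$ is negative definite on the $b$-dimensional space $\mathcal U\oplus\R N_i$. Adding $\zeta$ as before, the even index is at least $b+1$.
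\end{proof}

To prove Theorem \ref{thm:four} we have to exclude $b\geq4$ without any symmetry. We extend $Q$ to a Hermitian form on complex functions, which does not change the index. The use of holomorphic test data goes back to Micallef and Moore \cite{MM}, and the passage to the Gauss map to Fischer-Colbrie and to Montiel and Ros \cite{MR}. We regard $\Sigma$ as a planar domain with complex coordinate $z$. From now on $s$ denotes arclength on $\partial\Sigma$, and $\ell_j$ is the length of $\Gamma_j$.

\begin{lem}\label{lem:RR}
Let $M:\partial\Sigma\to GL_d(\C)$ and $a_1,\dots,a_d:\partial\Sigma\to\R$ be real analytic, and let $p_{jl}$ be integers with $2\pi p_{jl}<\int_{\Gamma_j}a_l$. Let $\omega$ be the total winding number of $\det M$. Then there is a space of holomorphic maps $t:\Sigma\to\C^d$, of dimension at least $d+\sum p_{jl}-\omega$, on which the form
\[
t\mapsto\sum_l\int_{\partial\Sigma}\big(\im(\bar f_lf_l')-a_l|f_l|^2\big),\qquad f=Mt,
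\]
is negative definite.
\end{lem}

\begin{proof}
After multiplying the rows of $M$ by unimodular functions of winding number zero, we may assume that each $a_l$ is constant on each $\Gamma_j$. The form is then negative whenever $f_l|_{\Gamma_j}$ contains only Fourier modes $e^{2\pi ips/\ell_j}$ with $p\leq p_{jl}$. Attach a unit disc to $\Gamma_j$ by means of $e^{-2\pi is/\ell_j}$, and glue the trivial bundles by $\mathrm{diag}(e^{-2\pi ip_{jl}s/\ell_j})M$. This defines a holomorphic bundle of rank $d$ and degree $\sum p_{jl}-\omega$ on a sphere. Its holomorphic sections satisfy the condition on the modes, and the Riemann--Roch theorem gives the dimension.
\end{proof}

\begin{prop}\label{prop:b1}
Every surface of genus zero with $b\geq2$ has index at least $b+1$.
\end{prop}

\begin{proof}
Let $T_j=\int_{\Gamma_j}k$. The convex disc bounded by $\Gamma_j$ has area $2\pi-T_j$, so the isoperimetric inequality on $S^2$ reads $T_j^2+\ell_j^2\geq4\pi^2$.

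\smallskip
\textbf{Case 1: $\ell_j\leq T_j$ for all $j$.} Then $T_j+\ell_j/2>2\pi$. If $h$ is holomorphic, then $\Delta|h|^2=2|\D h|^2$ and $\partial_\nu|h|^2=2\im(\bar hh')$. Integration by parts gives
\begin{align*}
Q\big((1+\zeta)h\big)={}&2\int_{\partial\Sigma}\Big(\im(\bar hh')-(k+\tfrac12)|h|^2\Big)\\
&-\int_\Sigma\Big((1-\zeta^2)|\D h|^2+2\ip{\D\zeta}{\D|h|^2}+2|K||h|^2\Big).
\end{align*}
The last integrand is non-negative, because $|\D\zeta|^2\leq|K|(1-\zeta^2)$ and $|\D|h|^2|^2=2|h|^2|\D h|^2$. Lemma \ref{lem:RR} with $d=1$, $M=1$ and $p_{j1}=1$ gives the claim.

\smallskip
\textbf{Case 2: $\ell_1>T_1$, after relabelling.} Write the meromorphic Gauss map as $g_1/g_2$, with $g=(g_1,g_2)$ holomorphic and nowhere zero. Set
\[
\alpha=\partial\log|g|^2,\qquad \gamma=\frac{g_2\,\partial g_1-g_1\,\partial g_2}{|g|^2},
\]
so that $\bar\partial\alpha=|\gamma|^2$ and $N^*g_{S^2}=4|\gamma|^2|dz|^2$. For a holomorphic map $t:\Sigma\to\C^2$ let
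\[
u=\frac{t_1\bar g_1+t_2\bar g_2}{|g|^2},\qquad \psi=\frac{t_1g_2-t_2g_1}{|g|^2},\qquad \Psi=\partial\psi-\alpha\psi .
\]
Then $\bar\partial u=\bar\gamma\psi$ and $\bar\partial\psi=-\bar\alpha\psi$, whence
\[
\partial\bar\partial|\psi|^2=|\Psi|^2-2|\gamma\psi|^2,\qquad \partial(\bar\gamma\bar u\psi)=|\gamma\psi|^2+\bar\gamma\bar u\Psi .
\]
We integrate these identities with respect to Lebesgue measure in $z$, and use $\int|\D u|^2=4\int|\bar\partial u|^2+\int_{\partial\Sigma}\im(\bar uu')$. This gives a formula of Reilly type:
\[
Q(u)=-2\int|\Psi+2\gamma u|^2+\int_{\partial\Sigma}\Big(\im(\bar uu')-|u|^2+\tfrac12\partial_\nu|\psi|^2-2k\re(\bar u\hat\psi)\Big).
\]
Here $\hat\psi=-2i\,\overline{\gamma z'}\,\psi/k$ has the same modulus as $\psi$. By \eqref{eq:bdry}, $\partial\Sigma$ has line element $k\,ds$ and geodesic curvature $-1/k$ in the metric $N^*g_{S^2}$. The Cauchy--Riemann equations then give $\frac12\partial_\nu|\psi|^2=\im(\overline{\hat\psi}\,\hat\psi')-|\hat\psi|^2$. With $f_\pm=(u\pm\hat\psi)/\sqrt2$ we conclude that
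\[
Q(u)\leq\sum_\pm\int_{\partial\Sigma}\big(\im(\bar f_\pm f_\pm')-(1\pm k)|f_\pm|^2\big).
\]

We have $\ell_j+T_j>2\pi$ and $\ell_j-T_j>-2\pi$ for all $j$. So we may take $p_{j+}=1$ for all $j$, $p_{1-}=0$, and $p_{j-}=-1$ for $j\geq2$. These integers add up to $1$.

The winding number of $z'$ is $2-b$. The Hopf differential is real and non-zero on $\partial\Sigma$, so it has $2b-4$ zeros, and these are the zeros of $\gamma$. The determinant of $t\mapsto(f_+,f_-)$ winds like $\overline{\gamma z'}$, so $\omega=2-b$. Lemma \ref{lem:RR} yields a space of dimension at least $2+1+(b-2)=b+1$ on which $t\mapsto Q(u)$ is negative definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
A surface of index four has genus zero \cite{Tra}. It is not a disc, since free boundary minimal discs in $B^3$ are equatorial \cite{Nit} and have index one. By Proposition \ref{prop:b1}, $b$ is $2$ or $3$. If $b=2$, the surface is the critical catenoid by \cite[Corollary 3.11]{Tra}. If $b=3$, it is not mirror symmetric by Theorem \ref{thm:main}.
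\end{proof}

\appendix
\section{An elementary inequality}

\begin{lem}\label{lem:elementary}
Let $s,y,q\geq0$ with $s+y+q=1$, let $\lambda\in[\frac1{14},1]$ and $m\in[0,1]$, and let $z$ satisfy \eqref{eq:z}. Put $p=s\lambda$ and $\kappa=(2+q)/(1+q)^2$, and define $P_0,P_1,C$ by \eqref{eq:P}. Then the right-hand side of \eqref{eq:final} is non-positive.
\end{lem}

\begin{proof}
Write $e=1-\lambda$. We use three simple facts.
\begin{itemize}
\item[(i)] $\lambda^3\geq1-3e+2e^2$.
\item[(ii)] $1/\kappa\leq\frac12+\frac56q\leq2$, by convexity of $1/\kappa$ in $q$.
\item[(iii)] $\vartheta(p)\geq\frac18$ for $p\leq\frac16$, and $\vartheta(p)\geq\frac37p$ for all $p\in[0,1]$.
\end{itemize}
The last bound is equivalent to $7-32p+43p^2-10p^3\geq0$. This polynomial is at least $7-32p+38p^2>0$ on $[0,\frac12]$ and is increasing on $[\frac12,1]$. From (ii) we also get
\begin{equation}\label{eq:P0}
P_0+Cs\leq-2s^2(1-\lambda^3)-2\lambda(1-p)\vartheta(p)\leq0 .
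\end{equation}

\smallskip
\textbf{Case 1: $C\leq0$.} It suffices to show $P_1\leq0$ and $P_0\leq0$. Since $s+2y\leq1+y$,
\[
P_1\leq-e^2+2ye-y^2\leq0 .
\]
By (ii), $y/2+q/\kappa\leq\frac12(1-s)+\frac56(1-s)^2$, and so
\[
P_0\leq\tfrac16s(2-13s+5s^2)+s\lambda^2(2s\lambda-1)-2\lambda(1-p)\vartheta(p).
\]
For $s\geq\frac12$ the first two terms add up to at most $\frac16s(5s+4)(s-1)\leq0$. For $\frac16\leq s\leq\frac12$ every term is non-positive. For $s\leq\frac16$ the first term is at most $\frac16s(2-12s)\leq\frac1{72}$, the second is non-positive, and the third is at most $-2\cdot\frac1{14}\cdot\frac56\cdot\frac18<-\frac1{72}$.

\smallskip
\textbf{Case 2: $C>0$ and $s\leq\frac75y$.} We use $z\leq s$. In view of \eqref{eq:P0}, it suffices to show that
\[
P:=P_1+y(\tfrac s2-y)+Cs=-2e(1-2y)+2yd-2ye^2-y^2\lambda^3
\]
is non-positive, where $d=s-y\leq1-2y$.

If $y>\frac12$, then $P\leq2(2y-1)(e-y)-2ye^2\leq0$, because $2y-1\leq y$ and $e-y\leq e^2$. If $y\leq\frac12$ and $d\leq0$, every term is non-positive. If $y\leq\frac12$ and $0<d\leq\frac25y$, then
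\[
P\leq2d(y-e)-y^2(4e^2+\lambda^3).
\]
This is non-positive when $e\geq y$. When $e<y$ we have $2d(y-e)\leq\frac45y^2(1-2e)$, and (i) gives $P\leq-y^2\big(6e^2-\frac75e+\frac15\big)\leq0$.

\smallskip
\textbf{Case 3: $C>0$ and $s>\frac75y$.} Then $y<\frac5{12}$. By the second bound in \eqref{eq:z}, it suffices to show that $P_1+\frac54Cy\leq0$ and $P_0+\frac{25}{16}Cs\leq0$. Using $s+2y\leq1+y$, then (i) and $y\leq\frac5{12}$,
\[
P_1+\tfrac54Cy\leq-e^2-\tfrac14ye(2-e)+y^2\big(\tfrac78-\lambda^3\big)\leq-y^2\big(\tfrac{179}{25}e^2-\tfrac95e+\tfrac18\big)\leq0 .
\]
Finally, $y\leq s$ and $y\leq1-p$ imply
\[
sy=(1-\lambda^2)sy+\lambda^2sy\leq s^2(1-\lambda^3)+\lambda p(1-p).
\]
Since $\frac9{16}Cs\leq\frac{27}{32}sy$ and $\frac{27}{32}p\leq2\vartheta(p)$ by (iii), inequality \eqref{eq:P0} yields $P_0+\frac{25}{16}Cs\leq0$.
\end{proof}

\end{document}
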